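\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}
\newcommand{\av}[1]{\mathbb{E}\,#1}
\newcommand{\Neel}{|\mathrm{N}\rangle}
\begin{document}

\title{Power-Law Growth of Entanglement Entropy after a Global Quench in Disordered XX Chains at Large Interaction Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong disorder renormalization predicts that the entanglement entropy of an XX chain with randomly placed spins and couplings $r^{-\alpha}$ grows as $(2\ln2-1)\ln(t)/(2\alpha)$ after a N\'eel quench, with an accuracy that improves as $\alpha$ increases. In this letter we solve the quench in the limit $\alpha\to\infty$ at fixed $\xi=t^{1/\alpha}$, for Poisson positions and to all orders of the renormalization. We prove that the averaged half-chain entropy converges to a function of $\xi$ that lies between $0.118\,\xi^{1/2}$ and $C\xi^{7}$ at large $\xi$. The growth is therefore algebraic, at least as fast as $t^{1/(2\alpha)}$. It is caused by dephasing between pairs of spins that do not straddle the cut. We also prove that at large $\alpha$ a chain of $N$ spins saturates at $(N/4)\ln2+o(N)$. The limit $t\to\infty$ of the infinite chain at fixed $\alpha$ remains open.
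\end{abstract}

\maketitle

Since Anderson's work on localization \cite{Anderson} and its extension to interacting particles \cite{Basko}, strong disorder has been the standard route to quantum systems that fail to equilibrate. In most models the disorder is a random potential. In ensembles of Rydberg atoms it comes instead from random positions, which turn a power-law interaction into broadly distributed couplings \cite{Signoles}. Closely spaced spins then bind into approximately conserved pairs \cite{Braemer22}. The main analytical tool for such systems is the strong disorder renormalization group (SDRG) \cite{DasguptaMa,Fisher}, extended to excited states \cite{Pekker,Mohdeb22,Aramthottil,Zhao}.

The growth of the entanglement entropy (EE) after a quench is a sensitive probe of these regimes. In a random field, interactions between conserved quantities cause dephasing. This gives logarithmic growth for short-range interactions \cite{Bardarson,Serbyn} and algebraic growth for power-law ones \cite{Pino,Safavi}. Even purely transverse long-range couplings induce such interactions perturbatively \cite{Burin}. For random nearest-neighbor bonds, Vosk and Altman introduced a dynamical SDRG, known as RSRG-t \cite{Vosk}. They found $\ln\ln t$ growth in the XX chain, and showed that an added Ising coupling makes the decimated pairs dephase.

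Mohdeb \emph{et al.} applied RSRG-t to the XX chain with random positions and couplings $r^{-\alpha}$ \cite{Mohdeb23}. By counting the pairs that form across the cut they obtained, for $\alpha\gtrsim1.8$,
\begin{equation}\label{log}
S(t)=\frac{2\ln2-1}{2\alpha}\ln t .
\end{equation}
They compared this with exact diagonalization of up to 16 spins and argued that its accuracy improves with $\alpha$. The same count is used in later work \cite{Kettemann2}, and the quench has also been simulated semiclassically \cite{Braemer24}. To our knowledge Eq.~(\ref{log}) is still the best analytical result for it. It depends only on $\xi=t^{1/\alpha}$, so its natural test is the limit $\alpha\to\infty$ at fixed $\xi$. In this letter we control that limit rigorously. The pair picture turns out to be exact. However, the pairs dephase each other without any Ising coupling, and the logarithm is replaced by a power law.

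\textit{Model.}---
We consider spins $1/2$ at the points $x_1<x_2<\dots$ of a Poisson process of unit density on $[-L,L]$, with
\begin{equation}\label{H}
H=\sum_{i<j}J_{ij}h_{ij},\qquad h_{ij}=S_i^xS_j^x+S_i^yS_j^y ,
\end{equation}
where $J_{ij}=r_{ij}^{-\alpha}$ and $r_{ij}=|x_i-x_j|$. This is the dilute limit of the lattice model of Ref.~\cite{Mohdeb23}, with the mean spacing and the coupling at that spacing as units. The initial state is $\Neel=|\!\uparrow\downarrow\uparrow\downarrow\cdots\rangle$. Let $\bar S_L(t)$ be the disorder-averaged von Neumann entropy of the spins with $x_i<0$, and let $\bar S_L(\infty)$ be its infinite-time average.

\textbf{Theorem.} (i) As $\alpha$ and $L$ tend to infinity, in any order, $\bar S_L(\xi^\alpha)$ converges to a function $\mathcal S(\xi)$, uniformly for $\xi$ in compact subsets of $(0,\infty)$.

(ii) There is a constant $C$ such that, as $\xi\to\infty$,
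\begin{equation}\label{main}
[\kappa-o(1)]\,\xi^{1/2}\le\mathcal S(\xi)\le C\xi^{7},
\end{equation}
where $\kappa=\sqrt{\pi/108}\,\ln2=0.1182\dots$.

(iii) As the mean number of spins $N=2L$ tends to infinity,
\begin{equation}\label{sat}
\lim_{\alpha\to\infty}\bar S_L(\infty)=\frac N4\ln2+o(N).
\end{equation}

In particular, for large finite $\alpha$ and long chains, $\bar S_L(t)\ge0.1\,t^{1/(2\alpha)}$ throughout a window $\xi_0\le t^{1/\alpha}\le\xi_*(\alpha)$. Here $\xi_0$ is a constant and $\xi_*(\alpha)\to\infty$.

\textit{SDRG.}---
We first describe the pairing, which is purely geometric. A \emph{monomial} is a product $\mu=\prod J_{ij}^{m_{ij}}$ with integer exponents. Its \emph{length} is $|\mu|=\prod r_{ij}^{m_{ij}}$, so that $\mu=|\mu|^{-\alpha}$. Its \emph{degree} at spin $v$ is $d_v(\mu)=\sum_jm_{vj}$. Its \emph{span} is the smallest interval containing all couplings with $m_{ij}\neq0$.

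The differences $x_i-x_j$ are distinct irreducible polynomials. Hence, almost surely, different monomials have different lengths, and no nontrivial monomial has a prescribed length. We assume this throughout.

Initially all spins are \emph{active} and $Y_{uv}=J_{uv}$. Write $R_{uv}=|Y_{uv}|$. In each step we decimate the two active spins $i<j$ with the smallest $R_{ij}=g$. They form a pair $p$ with \emph{scale} $g_p=g$ and coupling $Y_p=Y_{ij}$. For active $u<i<j<v$ we then set
\begin{equation}\label{rule}
Y'_{uv}=\text{the shorter of }Y_{uv}\text{ and }Y_{ui}Y_{jv}/Y_{ij},
\end{equation}
and leave the other $Y$'s unchanged. This is the leading part of the usual rule, written for effective distances as in Ref.~\cite{Kettemann1}. \emph{Stage} $g$ is reached when all decimations of scale at most $g$ are done. Three properties follow by induction.

(a) For active $u<v<w$ we have $R_{uw}\ge R_{uv}+R_{vw}$. Indeed, if the pair lies between $u$ and $v$, then $R_{ui}>g$ gives $R_{ui}R_{jw}/g\ge R_{ui}R_{jv}/g+R_{vw}$. Thus $R$ increases strictly when its interval is enlarged, and only adjacent active spins are decimated. The scale increases at each step, since $R_{ui}R_{jv}/g$ exceeds $R_{ui}$, $R_{jv}$ and $g$.

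(b) $Y_{uv}$ contains only couplings inside $[x_u,x_v]$. One of them ends at $u$ and one at $v$, each with exponent one. None ends at another active spin, and all other degrees vanish. Also $R_{uv}\le r_{uv}$, while $R_{uv}$ is at least the length of each coupling in $Y_{uv}$ and of each gap between $u$ and $v$. Consequently, up to stage $r$ the flow proceeds separately in each \emph{$r$-cluster}, a maximal run of spins with gaps at most $r$.

(c) While $u$ is active, the decimations on either side of it are those of the half-chain that ends at $u$. This holds because $R_{vw}$ depends only on decimations between $v$ and $w$, and no pair encloses an active spin.

\textit{RSRG-t.}---
We now show that this pairing governs the exact dynamics. The states $|\sigma\rangle=(|\!\uparrow\downarrow\rangle+\sigma|\!\downarrow\uparrow\rangle)/\sqrt2$ of a pair, with $\sigma=\pm1$, have $h_{ij}=\sigma/2$. The \emph{footprint} $F(\mu)$ is the set of active spins at which a coupling of $\mu$ ends. All series below converge absolutely for large $\alpha$ and have finitely many monomials below any given length.

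\textbf{Lemma 1.} After any number of decimations, fix $\sigma_p$ for each decimated pair. There is a unitary, tending to the identity as $\alpha\to\infty$, after which $H$ preserves this subspace and acts on it as a series $\sum_\mu\mu\,O_\mu$. The $O_\mu$ are independent of $\alpha$ and commute with the total $S^z$ and with the global spin flip. With $g$ the next scale, the following hold.

(A) Couplings that end at active spins have nonnegative exponents, and $O_\mu$ acts only on $F(\mu)$.

(B) If $u\ne v$ are active and lie in the span of $\mu$, there is a path $u=u_0,u_1,\dots,u_n=v$, with intermediate spins in $F(\mu)$, such that
\begin{equation}\label{path}
|\mu|/g\ \ge\ \prod_{a=1}^nR_{u_{a-1}u_a}/g .
\end{equation}

(C) The coefficient of $Y_{uv}$ is $h_{uv}$ for all active $u<v$.

(D) Multiplying each $O_\mu$ by $(-1)^{d_v(\mu)}$ is the same as conjugating by $2S^z_v$ if $v$ is active, and the same as reversing $\sigma_p$ if $v$ belongs to a decimated pair $p$.

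\emph{Proof.} All claims hold initially. Consider one decimation. Terms whose footprint has at most one spin are multiples of the identity, by the two symmetries, and we set them aside. By (B) the others have $|\mu|\ge g$, with equality only for $Y_{ij}$. They therefore sum to $Y_{ij}h_{ij}+V$, where $\|V\|/Y_{ij}\to0$.

We apply a Schrieffer--Wolff rotation \cite{Bravyi}. By the implicit function theorem there is a unique small generator, off-diagonal between the eigenspaces of $h_{ij}$, that makes this operator commute with $h_{ij}$. It is analytic in $V/Y_{ij}$. We then restrict the pair to $|\sigma\rangle$. A term of order $k$ is multilinear in $k$ \emph{factors} $\mu_aO_{\mu_a}$ of $V$ and carries the monomial
\begin{equation}\label{prod}
\mu=\frac{\mu_1\cdots\mu_k}{Y_{ij}^{k-1}},\qquad \frac{|\mu|}{g}=\prod_{a=1}^k\frac{|\mu_a|}{g}.
\end{equation}
Every ratio on the right exceeds one, so the new series has the stated convergence and finiteness properties.

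By uniqueness, the rotation inherits the symmetries and acts only on the spins involved. For the same reason a term with $k\ge2$ vanishes if all its factors commute with $h_{ij}$. It also vanishes unless the sets $F(\mu_a)$ and $\{i,j\}$ form a connected family, since a disconnected group of factors commutes with the rotation generated by the rest. For a perturbation $\sum_u(K_{ui}h_{ui}+K_{uj}h_{uj})$, the second-order term is, up to a constant \cite{Mohdeb22,Mohdeb23},
\begin{equation}\label{second}
\frac{\sigma}{Y_{ij}}\sum_{u<v}(K_{ui}+\sigma K_{uj})(K_{vi}+\sigma K_{vj})\,h_{uv}.
\end{equation}

Property (A) persists because $Y_{ij}$ has no coupling at the remaining active spins. The new footprint is $\bigcup_aF(\mu_a)\setminus\{i,j\}$. Property (D) persists because the construction is covariant under conjugation by $2S_v^z$. For $v\in\{i,j\}$ this conjugation reverses $\sigma$ and the sign of $h_{ij}$, and that sign is matched by $d_v(Y_{ij})=1$.

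For (B), each of $u$ and $v$ lies in the span of some factor. Join these factors by a sequence of distinct factors, consecutive ones sharing a footprint spin or both meeting $\{i,j\}$. Concatenate their paths, using the edge $(i,j)$, of ratio one, where needed. Equation~(\ref{prod}) gives Eq.~(\ref{path}) for this path. Next replace each passage $l\to\{i,j\}\to m$ by the edge $(l,m)$ with its new length. This does not increase the product, by Eq.~(\ref{rule}) if $l$ and $m$ are on opposite sides of the pair, and by (a) otherwise. Finally, raising $g$ to the next scale only weakens the bound on $|\mu|$. The same replacement handles the terms set aside.

For (C), note that the second candidate in Eq.~(\ref{rule}) has a negative exponent at $i$, so it is not an old monomial. The first order thus contributes $h_{uv}$ to $Y'_{uv}$ if $Y'_{uv}=Y_{uv}$, and nothing otherwise. In a contribution with $k\ge2$, (A) and (b) force all footprints into $\{u,v,i,j\}$, with exactly one factor containing $u$ and exactly one containing $v$.

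If these two factors coincide, (B) and the replacement above give that factor a length of at least $R'_{uv}$, and the product is too long. Otherwise (B) bounds their lengths from below by $\min(R_{ui},R_{uj})$ and $\min(R_{vi},R_{vj})$. If the pair is not between $u$ and $v$, one of these exceeds $R_{uv}$, and again the product is too long. If it is between them, then $|\mu|\ge R_{ui}R_{jv}/g$, with equality only for the two factors $Y_{ui}$ and $Y_{jv}$. Equation~(\ref{second}) then gives $\sigma^2h_{uv}=h_{uv}$, exactly when the second candidate is chosen. $\square$

At the end of the flow at most one spin is unpaired. For each choice of all the $\sigma_p$ we obtain an eigenvector that tends to the product of the pair states, with that spin up or down. By (D) its energy has the form
\begin{equation}\label{E}
E(\sigma)=\sum_\mu c_\mu\,\mu\,\sigma_{P(\mu)}=\sum_P\Omega_P\,\sigma_P ,\quad \sigma_P=\prod_{p\in P}\sigma_p .
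\end{equation}
Here the $c_\mu$ are real numbers, and $P(\mu)$ is the set of pairs whose two spins have odd degree in $\mu$. Let $\ell_P$ be the length of the shortest monomial in $\Omega_P$, with $\ell_P=\infty$ if there is none. A monomial belongs to only one $P$, so the finite $\ell_P$ are all different.

Every pair encloses an even number of spins, so it is antiparallel in $\Neel$. The N\'eel state is therefore a superposition of all the $\sigma$ configurations with equal weights. Identifying $\sigma_p$ with the operator $2h_{ij}$, we have for any finite chain, as $\alpha\to\infty$ and uniformly in $t$,
\begin{equation}\label{evol}
e^{-iHt}\Neel=\exp\Big(-it\sum_P\Omega_P\sigma_P\Big)\Neel+o(1).
\end{equation}

\textit{Pair interactions.}---
Equation~(\ref{second}) contains terms odd in $\sigma$. They arise when one spin of a pair couples to two other spins, so they are absent from the nearest-neighbor chain. If those two spins later form a pair, the result is an Ising coupling between the pairs. We must show that higher orders do not cancel it.

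\textbf{Lemma 2.} Let $p=(a,b)$ and $q=(c,d)$ lie in different $r$-clusters, with $g_p<g_q\le r$. Suppose that no pair in the cluster of $p$ has a scale strictly between $g_p$ and $g_q$. Then $M=J_{bc}J_{bd}/Y_p$ has coefficient $\sigma_p\sigma_q/2$ in $E(\sigma)$. In particular,
\begin{equation}\label{range}
\ell_{\{p,q\}}\le r_{bc}\,r_{bd}/g_p .
\end{equation}

\emph{Proof.} Let $\mathcal A$ be the set of spins still active after $q$ is decimated. The terms not set aside at that point have total degree at least 2 on $\mathcal A$, and every later denominator has total degree exactly 2 there. By Eq.~(\ref{prod}), everything generated later has total degree at least 2 on $\mathcal A$. Since $M$ has none, later steps do not contribute.

In the step that decimates $q$, factors contributing to $M$ have footprint $\{c,d\}$ by (A). By symmetry they commute with $h_{cd}$, so only the first order survives. It remains to show that the coefficient of $M$ just before this step is $\sigma_ph_{cd}$.

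Iterating Eq.~(\ref{prod}) labels each contribution by a tree. Its leaves are bare couplings, and its branchings are products with $k\ge2$. By (b), the denominators so far contain no coupling longer than $r$ and none ending at $c$ or $d$. Leaves of either kind therefore cannot cancel, and the only ones are $J_{bc}$ and $J_{bd}$. By connectedness, all other leaves, and the pairs at all branchings, lie in the cluster of $p$. So all branchings have scale at most $g_p$.

Each branching yields a monomial longer than any of its factors. At the branching where $J_{bc}$ and $J_{bd}$ meet, the length is thus at least $r_{bc}r_{bd}/g_p=|M|$. The final length equals $|M|$ only if the tree is the second-order product of these two couplings at the step $p$. Equation~(\ref{second}) gives its coefficient $\sigma_ph_{cd}$. $\square$

\textit{Entanglement entropy.}---
We first prove (i). Take the empty intervals of length $2\xi$ nearest to the origin in $(-\infty,-\xi)$ and in $(\xi,\infty)$. Let $\mathcal C$ be the set of spins between them, whose size has finite mean. Let $W$ be the sum of the couplings that cross either interval. For $t=\xi^\alpha$ and $\alpha\ge3$,
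\[
tW\le2^{3-\alpha}\sum_{\rm crossing}(\xi/r_{ij})^3 ,
\]
and the last sum has finite mean on the whole line.

By Duhamel's formula, the state of $\mathcal C$ is within trace distance $O(tW)$ of that of the isolated chain $\mathcal C$. The entropy of the spins to the left of $\mathcal C$ is also $O(tW)$. This is because a two-spin coupling generates entropy at a rate at most a constant times its strength, whatever the size of the two sides \cite{VanAcoleyen}. We now use the triangle inequality for the entropy, its continuity in finite dimension, and dominated convergence. They show that $\bar S_L(\xi^\alpha)$ has the same limit as the mean EE of the isolated $\mathcal C$.

The disorder average contains a time average. Indeed, the dilation $x\to\lambda^{-1/\alpha}x$ multiplies $H$ by $\lambda$ and preserves the cut. Given the size of $\mathcal C$, the positions have an integrable density. For $\lambda\in[1,2]$ the dilation changes this density by $o(1)$ in $L^1$, uniformly in $\lambda$. We may therefore replace $t$ by $\lambda\xi^\alpha$ and average over $\lambda$.

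In Eq.~(\ref{evol}), the phases with $\ell_P>\xi$ then tend to zero. For those with $\ell_P<\xi$, every nontrivial integer combination of the $\xi^\alpha\Omega_P$ diverges, because the $\ell_P$ are distinct. By Weyl's criterion these phases become independent and uniform. Hence $\mathcal S(\xi)$ exists and equals the mean EE of
\begin{equation}\label{Psi}
|\Psi\rangle=\prod_{P:\ \ell_P<\xi}e^{-i\theta_P\sigma_P}\Neel ,
\end{equation}
with independent $\theta_P$ uniform on $[0,2\pi)$. The argument is unchanged for a sequence $\xi_\alpha\to\xi$, which gives the local uniformity.

To bound this EE from below we compute a mean purity, as is standard for random phase states \cite{ZhouHamma}. Select $k$ pairs, each lying on one side of the cut. Select also some \emph{edges} $\{p,q\}$ with $\ell_{\{p,q\}}<\xi$ that join selected left and right pairs. Fix all other phases.

Write the purity as the expectation of the left swap in two copies of $|\Psi\rangle$, and decompose the copies by the values $\sigma,\sigma'$ of the selected pairs. There are $4^k$ terms. Each has modulus at most $4^{-k}$ and depends on the selected phases only through
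\[
\exp\Big[-i\sum_{\rm edges}\theta_{pq}(\sigma_p-\sigma'_p)(\sigma_q-\sigma'_q)\Big].
\]
This averages to zero if some edge has both ends in $X=\{p:\sigma_p\ne\sigma_p'\}$. Since $S\ge-\ln\mathrm{Tr}\rho^2$, Jensen's inequality gives
\begin{equation}\label{purity}
\mathbb E_\theta\,S\ \ge\ -\ln\mathrm{Prob}(X\text{ contains no edge}),
\end{equation}
where $X$ is a uniformly random subset of the selected pairs.

Fix $\delta>0$ and finitely many classes $m=1,2,\dots$. Class $m$ consists of neighboring spins whose separation is in $(m\delta,(m+1)\delta]$ and whose two adjacent gaps both exceed $(m+1)\delta$. Each such couple is a $(m+1)\delta$-cluster by itself, and so is a pair whose scale is its separation. The class has density
\[
\nu_m=\big(e^{-m\delta}-e^{-(m+1)\delta}\big)\,e^{-2(m+1)\delta}.
\]
By Lemma 2, two of its members on opposite sides form an edge whenever their outer spins are closer than $D=\sqrt{m\delta\xi}$. For large $\xi$ all such members belong to $\mathcal C$.

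Suppose that $X$ contains none of these edges, and fix an integer $n$. Then for some $j\in\{0,\dots,n-1\}$, $X$ avoids all members of the class within $jD/n$ to the left of the cut and within $(n-1-j)D/n$ to its right. By the law of large numbers, almost surely this has probability at most
\[
n\,2^{-\nu_mD(1-1/n)+o(D)} .
\]
Different classes are disjoint, so their contributions to Eq.~(\ref{purity}) add. We apply Fatou's lemma, let $n\to\infty$, include all classes, and let $\delta\to0$. This gives
\begin{equation}
\liminf_{\xi\to\infty}\frac{\mathcal S(\xi)}{\sqrt\xi}\ge\ln2\int_0^\infty e^{-3r}\sqrt r\,dr=\kappa ,
\end{equation}
which is the lower bound in Eq.~(\ref{main}).

\textit{Saturation.}---
For a finite chain, any fixed nontrivial integer combination of the nonzero $\Omega_P$ is nonzero at large $\alpha$. The infinite-time average of the EE therefore tends to the mean EE of Eq.~(\ref{Psi}) with $\xi=\infty$.

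Suppose the left half contains $k$ complete pairs and $k'$ other spins. Each pair occupies two states, so $S\le(k+k')\ln2$, while $2k+k'=L+o(L)$. For any $r$, each of the $k'$ spins is active at stage $r$ or lies in the $r$-cluster at the cut. Active spins are more than $r$ apart, by (b). Hence $\av{k'}\le L/r+o(L)$, and letting $r\to\infty$ gives the upper bound $(L/2)\ln2+o(L)$.

For the lower bound, divide $(0,r]$ into bins of width $\delta$. Select each pair of scale at most $r$ that shares its bin with no other pair of its $r$-cluster, omitting the cluster at the cut. By Lemma 2, every selected left pair forms an edge with every selected right pair in the same bin. A bin with $k_1$ left and $k_2$ right pairs thus contributes a factor at most $2^{-k_1}+2^{-k_2}$ to the probability in Eq.~(\ref{purity}).

By the law of large numbers for the clusters, $k_1-k_2=o(L)$. So the mean EE is at least $\ln2$ times the mean number of selected left pairs, up to $o(L)$. As $\delta\to0$ and then $r\to\infty$, the density of selected pairs tends to $1/2$. This proves Eq.~(\ref{sat}).

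\textit{Upper bound.}---
If $\ell_P<\xi$, the shortest monomial of $\Omega_P$ has been set aside by stage $\xi$. By (B), its span contains at most one spin that is active at that stage. All spins of $P$ have odd degree, so they lie in this span. The gates in Eq.~(\ref{Psi}) commute, and those that do not cross the cut do not change the EE. Therefore
\begin{equation}\label{up}
\mathcal S(\xi)\le\ln2\ \av{N_2(\xi)} ,
\end{equation}
where $N_k(g)$ counts the spins from the cut to the $k$th active spin on its left at stage $g$. By (b), the flow up to a finite stage is well defined on the whole line. It remains to show that active spins are only polynomially rare.

Let $Q(g)=e^{-s(g)}$ be the probability that the end spin of a Poisson half-line is active at stage $g$. The function $s$ is continuous and $s(0)=0$. By (c), active spins have density $Q^2$. This density is at most $1/g$, so $s\to\infty$.

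Consider an isolated interval with a spin at each end. Call it a \emph{$g$-segment} if its ends are its only active spins at stage $g$. Call it an \emph{arch} of scale $h$ if its ends form a pair of scale $h$. Weight such configurations by Lebesgue measure for the length and by the Poisson law for the interior.

We use the Mecke formula \cite{LastPenrose}, which evaluates the mean of a sum over Poisson points by integrating over points added to the process. Together with (c), it shows that the intensity of a run of consecutive $g$-segments is $Q^2$ times the product of their weights. Every active spin starts exactly one segment, so the $g$-segments have total weight one. Successive segments are thus independent samples of this law, as in Fisher's nearest-neighbor flow \cite{Fisher}.

Similarly, the end spin of a half-line is lost at scale $h$ when it starts an arch whose other end survives on its outer side. So $-dQ$ equals $Q$ times the weight of the arches with scale in $dh$. That weight is therefore $ds(h)$.

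We also need a gluing property. Join an interval $\Lambda_1$, an arch $(v,v')$ of scale $h$, and an interval $\Lambda_2$ at their end spins $v$ and $v'$. As long as $v$ and $v'$ are active in the isolated $\Lambda_1$ and $\Lambda_2$, the three parts are decimated as in isolation. Moreover, beyond stage $h$, active spins $l\in\Lambda_1$ and $m\in\Lambda_2$ obey
\begin{equation}\label{glue}
R_{lm}\ge f\big(R^{(1)}_{lv},R^{(2)}_{v'm}\big),\quad f(y,z)=\min\{y+z,\,yz/h\},
\end{equation}
where the superscripts refer to the isolated flows.

To see this, use (c) before stage $h$, and (a) with Eq.~(\ref{rule}) at stage $h$. Later decimations preserve Eq.~(\ref{glue}), because $f$ is symmetric and increasing and $\beta f(y,z)\ge f(\beta y,z)$ for $\beta\ge1$. Since $f(y,z)>\max(y,z)$ for $y,z>h$, a coupling across the arch cannot be the shortest while $v$ and $v'$ survive in isolation.

Now take $g$ large. Put $\Delta(g)=s(g)-s(g/2)$, and choose $g_0$ with $s(g/2)-s(g_0)=1$. Let $K$ be the number of ways to write a random $g$-segment as $B_1AB_2$, where $B_1,B_2$ are $g$-segments and $A$ is an arch with scale in $(g_0,g/2]$. By Eq.~(\ref{glue}), every such concatenation is a $g$-segment, and its ends have $R>2g$. We call a segment with $R>2g$ \emph{weak}. Multiplying the three weights gives $\av K=1$.

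Two different decompositions use disjoint arches, since both arches are outermost pairs. The segment then reads $B_1AZA'B_2$, where $ZA'B_2$ and $B_1AZ$ are also $g$-segments. The ends of $Z$ are active at stage $g_0$. We claim that the isolated $Z$ loses all its interior spins by stage $g$, and before either end is decimated.

Suppose it does not. Then either an interior spin survives to stage $g$ along with both ends, or one end pairs with an interior spin by stage $g$ while the other end is still active. By symmetry we may take the decimated end to be the left one. By the gluing property the same would happen in $ZA'B_2$, which is impossible for a $g$-segment.

So $Z$ is either a $g_0$-segment, or an arch of scale $h\in(g_0,g]$ between two $h$-segments. Its total weight is at most $1+s(g)-s(g_0)=2+\Delta$. Hence $\mathbb E[K(K-1)]\le2(2+\Delta)$, and the Cauchy--Schwarz inequality gives
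\begin{equation}\label{weak}
\mathrm{Prob}(\text{weak})\ge\frac{(\av K)^2}{\av{K^2}}\ge\frac1{5+2\Delta(g)} .
\end{equation}

An end spin whose first segment is weak survives to stage $2g$, because Eq.~(\ref{rule}) never shortens its shortest coupling. Therefore
\begin{equation}
\Delta(2g)\le\ln[5+2\Delta(g)] .
\end{equation}
The right side is an increasing contraction in $\Delta$, with a fixed point below $2.3$. Along $g=2^k$ we thus eventually have $\Delta<2.3$. Since $4.6<7\ln2$, it follows that $Q(g)^{-2}=O(g^7)$. The probability in Eq.~(\ref{weak}) also eventually exceeds $1/10$.

A segment contains on average $Q^{-2}$ spins, counting one end. A spin between two weak segments survives to stage $2g$, and the mean number of segments needed to see two consecutive weak ones is at most $10+10^2$. Wald's identity gives
\[
\av{N_1(2g)}\le\av{N_1(g)}+110\,Q(g)^{-2},
\]
and also $\av{N_2}=\av{N_1}+Q^{-2}$. The starting value is finite, because a spin whose two gaps exceed $g$ is active. Summing over $g=2^k$ and using the monotonicity of $N_2$ in $g$, we obtain $\av{N_2(\xi)}=O(\xi^7)$. With Eq.~(\ref{up}), this completes the proof of the theorem.

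\textit{Conclusion.}---
At large $\alpha$, the N\'eel quench in the positionally disordered XX chain reduces exactly to commuting phase gates on singlet--triplet pairs. This confirms the pair structure assumed in RSRG-t. The entropy, however, is not set by the pairs that straddle the cut. Two small pairs a distance $R$ apart interact with a strength of order $R^{-2\alpha}$, so a region of width $t^{1/(2\alpha)}$ is entangled across the cut by time $t$. Equation~(\ref{log}) is proportional to the logarithm of this width, whereas the actual entropy is at least proportional to the width itself. In a finite chain the same dephasing produces half of the maximal entropy. The constant $\kappa$ is small, and $\kappa\sqrt\xi$ overtakes Eq.~(\ref{log}) only near $\xi=30$, so the two laws are hard to separate in short chains.

Several questions remain. The exponents in Eq.~(\ref{main}) do not match, and we have not optimized the upper one. Our proof gives no rate for the growth of the window $\xi_*(\alpha)$. It rules out Eq.~(\ref{log}) as the large-$\alpha$ law, but it does not determine the behavior at fixed $\alpha$ beyond that window, where many-body resonances may matter \cite{Zhao}. It also requires continuous positions, since on a lattice at fixed filling equal distances produce degeneracies. Finally, Eq.~(\ref{second}) holds at any $\alpha$ for a well-isolated pair, so the coupling responsible for the growth could be measured with four Rydberg atoms arranged in two pairs.

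\end{document}
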